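\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\|#1\|_{\rm tv}}

\title{Elliptical slice sampling without regularity:\\ reversibility, uniqueness and optimal mixing times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elliptical slice sampling on a separable Hilbert space is known to be reversible and positive semi-definite if the likelihood is positive and lower semi-continuous. We remove both assumptions. For every measurable likelihood we also show that the chain is ergodic and that the posterior is its only stationary distribution. For likelihoods bounded by $\kappa$ times their prior mean we determine the worst-case mixing time up to absolute constants, in every finite or infinite dimension. It is of order $\kappa\log(1/\eps)\sqrt{\log(\kappa M/\eps)}$ from an $M$-warm start and of order $\kappa^2\log^2(1/\eps)$ from a draw of the prior.
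\end{abstract}

\noindent\emph{Keywords:} Elliptical slice sampling; mixing time; reversibility; shrinkage procedure

\section{Introduction}

Elliptical slice sampling (ESS), due to \citet{MAM}, is a widely used Markov chain method for posterior distributions with a Gaussian prior. It draws a random level and a random ellipse through the current state. It then searches the ellipse, by the shrinkage procedure of \citet{Neal}, for a point whose likelihood exceeds the level.

Our starting point is \citet[Theorem~3.1]{HTR}. That theorem states that ESS on a separable Hilbert space is reversible and positive semi-definite, provided the likelihood is positive and lower semi-continuous. Convergence has been established in narrower settings. \citet{NRS} prove geometric ergodicity on $\R^d$ under local bounds and a tail condition on the likelihood. \citet{MT} bound mixing times for Gaussian targets, and \citet{LTD} compute the spectral gap for a constant likelihood. In infinite dimensions the transition probabilities can be singular to the target, so the classical theory of irreducible chains does not apply. For the related preconditioned Crank--Nicolson algorithm, \citet{HSV} overcome this under Lipschitz and acceptance conditions; see also \citet{KR}.

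We strengthen the theorem of \citet{HTR} in four ways.
\begin{enumerate}
\item For every measurable likelihood, zeros allowed, ESS is well-defined almost everywhere, reversible and positive semi-definite. We also give a necessary and sufficient condition for termination at a given state.
\item In the same generality, the posterior is the only stationary distribution. The chain converges to it in total variation from every absolutely continuous initial distribution, and weakly from almost every state.
\item For bounded continuous likelihoods the chain converges weakly from every state of positive likelihood. Lower semi-continuity does not suffice: the chain can then converge to the prior instead.
\item We bound the mixing time from a warm start for every likelihood, and from the prior for every bounded positive likelihood. The bounds are explicit and dimension-free, and their order is optimal in all parameters. A spectral gap, in contrast, can fail even for smooth bounded likelihoods.
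\end{enumerate}
The convergence proofs rest on two Gaussian estimates. One follows from the reverse hypercontractivity inequality for even functions of \citet{NT}. The other is a bound, proved below, for adaptively chosen linear combinations of Gaussian vectors.

Throughout, $\HH\neq\{0\}$ is a real separable Hilbert space and $\mu_0=\mathcal N(0,C)$, where $C$ is a non-singular trace class covariance operator. A \emph{likelihood} is any Borel function $\rho\colon\HH\to[0,\infty)$ with $Z:=\int\rho\dd\mu_0\in(0,\infty)$. The posterior is
\[
\mu({\rm d}x)=Z^{-1}\rho(x)\,\mu_0({\rm d}x).
\]
Section~\ref{sec:prel} treats the shrinkage procedure and the two Gaussian estimates. Section~\ref{sec:main} contains the main theorems and their proofs. One technical lemma and the lower bounds are proved in the appendix.

\section{Preliminaries and notation}\label{sec:prel}

Let $\T=\R/2\pi\mathbb Z$, with Lebesgue measure $\lambda$ of total mass $2\pi$. Put $p_{x,w}(\theta)=\cos(\theta)x+\sin(\theta)w$ and $\HH_+=\{\rho>0\}$. For probability measures write $\tv{\nu-\mu}=\sup_A|\nu(A)-\mu(A)|$. Given an orthonormal eigenbasis $(e_i)$ of $C$, the \emph{coordinates} $\xi_i(x)=\langle x,e_i\rangle/\langle Ce_i,e_i\rangle^{1/2}$ are independent standard normal variables under $\mu_0$.

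The \emph{unstopped shrinkage sequence} $(\Gamma_k)_{k\ge1}$ with anchor $\theta\in\T$ is defined recursively. Given the past, $\Gamma_k$ is uniform on the connected component $I_k$ of $\T\setminus\{\Gamma_1,\dots,\Gamma_{k-1}\}$ that contains $\theta$. We denote its law by $\PP_\theta$. Rotating the anchor rotates this law. For Borel sets $S,F\subseteq\T$ let
\[
\tau_S=\inf\{k\colon\Gamma_k\in S\},\qquad Q_S(\theta,F)=\PP_\theta(\tau_S<\infty,\ \Gamma_{\tau_S}\in F).
\]

\begin{alg}[One ESS transition from $x\in\HH_+$]\label{alg:ess}
Draw independently a uniform variable $U$ on $(0,1)$, a vector $W\sim\mu_0$ and a sequence $(\Gamma_k)\sim\PP_0$. Return the first of the \emph{proposals} $p_{x,W}(\Gamma_1),p_{x,W}(\Gamma_2),\dots$ at which $\rho$ exceeds $U\rho(x)$.
\end{alg}

This is the algorithm of \citet{MAM} with angles read modulo $2\pi$. Let $H(x,A)$ be the probability that it terminates with output in $A$, and put $H(x,\cdot)=0$ for $x\notin\HH_+$. A priori $H$ is only a sub-Markov kernel. We use the same symbol for a kernel and for the operator it induces.

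\subsection{Termination of the shrinkage procedure}

The classical description of record values by a Poisson process, see \citet[Chapter~4]{Res}, shows exactly when the search ends.

\begin{lem}\label{lem:poisson}
For a Borel set $S\subseteq\T$ let $m(S)=\int_{-\pi}^{\pi}\one_S(s)|s|^{-1}\dd s$. Then $\PP_0(\tau_S<\infty)=1$ if and only if $m(S)=\infty$. Moreover, $\PP_0(\tau_S<\infty)\le\frac32m(S)$.
\end{lem}
\begin{proof}
Condition on $\Gamma_1=\gamma\in(0,2\pi)$ and represent the later angles in $(\gamma-2\pi,\gamma)$. They can be generated from an i.i.d.\ uniform sequence on this interval, by discarding the terms outside the current $I_k$. What remains are the lower records of the positive terms and the upper records of the negative terms. These two families are independent.

The first family has the law of $(\gamma V_1\cdots V_j)_{j\ge1}$, with $V_i$ independent and uniform on $(0,1)$. Since $-\log V_i$ is standard exponential, it is a Poisson process of intensity ${\rm d}s/s$ on $(0,\gamma)$. The same argument applies to the second family. Therefore
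\[
\PP_0(\tau_S=\infty)=\frac1{2\pi}\int_0^{2\pi}\one_{S^c}(\gamma)\exp\Big(-\int_{\gamma-2\pi}^{\gamma}\frac{\one_S(s)}{|s|}\dd s\Big)\dd\gamma .
\]
If $m(S)=\infty$, every inner integral is infinite. If $m(S)<\infty$, every inner integral is finite and $\lambda(S^c)>0$. This proves the equivalence.

Averaging over $\gamma$ shows that the mean measure of $\{\Gamma_k\colon k\ge1\}$ has at $\pm s$, for $s\in(0,\pi]$, the density
\[
\frac1{2\pi}+\frac{2\pi-s}{2\pi}\cdot\frac1s+\frac{s}{2\pi}\cdot\frac1{2\pi-s}\le\frac1s+\frac1{2\pi}\le\frac3{2s}.
\]
This gives the last claim.
\end{proof}

For $x\in\HH_+$ we thus have $H(x,\HH)=1$ if and only if $m(\{\rho\circ p_{x,w}>t\})=\infty$ for almost every $(w,t)\in\HH\times(0,\rho(x))$. In particular, this holds if $\rho$ is lower semi-continuous at $x$, which recovers the sufficient condition of \citet{HTR}.

\subsection{The shrinkage kernel on a Borel set}

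The symmetry in the next lemma goes back to \citet{Neal}. For open $S$, \citet{HTR} derive positive semi-definiteness from a representation like \eqref{eq:Bk}. Our additional observation is that the same symmetry forces termination, in the manner of Kac's recurrence formula.

\begin{lem}\label{lem:shrink}
Let $S\subseteq\T$ be a Borel set. The form $q_S(f,g)=\int_Sg\,Q_Sf\dd\lambda$ on bounded Borel functions is symmetric and positive semi-definite. Moreover, $\int_S\E_\theta\tau_S\dd\theta\le2\pi$, and hence $q_S(1,1)=\lambda(S)$.
\end{lem}
\begin{proof}
Under $\PP_\theta$, the density of $(\Gamma_1,\dots,\Gamma_{k-1})$ at $\gamma\in\T^{k-1}$ is $\prod_{j<k}\one_{I_j}(\gamma_j)/\lambda(I_j)$. It depends on $\theta$ only through the component $I$ of $\T\setminus\{\gamma_1,\dots,\gamma_{k-1}\}$ that contains $\theta$. Denote it by $d(\gamma,I)$. Summing over the components gives
\begin{equation}\label{eq:Bk}
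B_k(f,g):=\int_\T g(\theta)\,\E_\theta[\one_{\{\tau_S\ge k\}}f(\Gamma_k)]\dd\theta
=\int_{(S^c)^{k-1}}\sum_I\frac{d(\gamma,I)}{\lambda(I)}\Big(\int_If\dd\lambda\Big)\Big(\int_Ig\dd\lambda\Big)\dd\gamma .
\end{equation}
For $k=1$ the outer integral is absent and $I=\T$. Every $B_k$ is symmetric and positive semi-definite, and so is $q_S(f,g)=\sum_kB_k(\one_Sf,\one_Sg)$. Finally,
\[
\int_S\PP_\theta(\tau_S\ge k)\dd\theta=B_k(1,\one_S)=B_k(\one_S,1)=\int_\T\PP_\theta(\tau_S=k)\dd\theta ,
\]
and summation over $k$ yields the bound on $\tau_S$.
\end{proof}

\subsection{Two Gaussian estimates}

For $|r|<1$ let $P_r(x,\cdot)=\mathcal N(rx,(1-r^2)C)$. These kernels preserve $\mu_0$ and satisfy $P_rP_s=P_{rs}$. Define
\[
K=\frac1\pi\int_{-1}^1P_r\dd r,\qquad \eta(a,b)=\frac{b}{\sqrt{\pi\big(\frac32+\log\frac1{ab}\big)}},\quad a,b\in(0,1].
\]
We use the following result of \citet[Theorem~1.5]{NT}; see also \citet{CFL}. \emph{For the standard Gaussian measure on $\R^d$, every $0<r<1$ and every bounded even function $g\ge0$,}
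\begin{equation}\label{eq:NT}
\|P_rg\|_{1-r^{-2}}\ge\|g\|_{1-r^2}.
\end{equation}
Here $\|g\|_q=(\int g^q)^{1/q}$, also for negative $q$.

\begin{lem}\label{lem:hit}
Let $a,b\in(0,1]$ and let $g\colon\HH\to[0,1]$ be Borel with $\int g\dd\mu_0\ge b$. Then $\mu_0(Kg<\eta(a,b))\le a$.
\end{lem}
\begin{proof}
Replacing $g$ by $g(-\,\cdot)$ turns $P_rg$ into $P_{-r}g$ and leaves $Kg$ unchanged. So we may assume that $g$ is even, and then $P_{-r}g=P_rg$.

The exponents in \eqref{eq:NT} are conjugate. For Borel $f$ with values in $[0,1]$, the reverse H\"older inequality therefore gives, in finite dimensions,
\[
\int f\,P_rg\dd\mu_0\ge\|f\|_{1-r^2}\|g\|_{1-r^2}\ge\Big(\int f\dd\mu_0\int g\dd\mu_0\Big)^{1/(1-r^2)} .
\]
The inequality between the outer terms extends to $\HH$. Indeed, conditional expectations given $\xi_1,\dots,\xi_d$ preserve range and evenness, and they converge in $L^2(\mu_0)$.

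Suppose that $D=\{Kg<\eta(a,b)\}$ satisfies $\mu_0(D)>a$. Take $f=\one_D$ and substitute $u=r/\sqrt{1-r^2}$. Since $1+u^2\le e^{u^2}$, we reach the contradiction
\[
\eta(a,b)>\frac1{\mu_0(D)}\int_DKg\dd\mu_0\ge\frac b\pi\int_{-1}^1(ab)^{r^2/(1-r^2)}\dd r=\frac b\pi\int_\R\frac{(ab)^{u^2}}{(1+u^2)^{3/2}}\dd u\ge\eta(a,b).\qedhere
\]
\end{proof}

An ESS state is a linear combination of the initial state and the Gaussian draws. Its coefficients depend on those draws in a way we cannot control, so the next lemma allows arbitrary dependence. It is in the spirit of the Gaussian proofs of Dvoretzky's theorem, which control a function on a whole random sphere, cf.\ \citet{Sch}.

\begin{lem}\label{lem:max}
Let $V_0,\dots,V_n$ be independent with law $\mu_0$. Let $c$ be any random unit vector in $\R^{n+1}$ on the same probability space, and put $Y=\sum_ic_iV_i$. Fix $|r|<1$ and $\ell_0,\dots,\ell_n\in(0,1)$. If $r^2\sum_ic_i^2/\ell_i\le1$ on an event $E$, then for all Borel sets $D$,
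\[
\E[\one_EP_r(Y,D)]\le\Big(\mu_0(D)\prod_{i=0}^n\frac1{1-\ell_i}\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
By the monotone class theorem we may assume that $D$ depends on finitely many coordinates. So let $\mu_0$ be standard Gaussian on $\R^d$, and let $\one_D=\sum_kh_k$ be the Wiener chaos expansion. Since $P_r(y,\cdot)$ has a density in $L^2(\mu_0)$, we have $P_r(y,D)=\sum_kr^kh_k(y)$ for every $y$.

The $k$th chaos is spanned by the functions ${\rm He}_k(\langle e,\cdot\rangle)$ with $|e|=1$, where ${\rm He}_k$ is the Hermite polynomial. For unit vectors $z\in\R^{n+1}$ the addition formula, in multi-index notation, reads
\[
{\rm He}_k\Big(\sum_iz_iy_i\Big)=\sum_{|\alpha|=k}\binom k\alpha z^\alpha\prod_i{\rm He}_{\alpha_i}(y_i).
\]
Hence $h_k(\sum_iz_iV_i)=\sum_{|\alpha|=k}z^\alpha F_\alpha$ for all unit vectors $z$ simultaneously. Here $F_\alpha$ does not depend on $z$ and lies in the chaos of order $\alpha_i$ as a function of $V_i$. In particular, the $F_\alpha$ are orthogonal.

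For a deterministic unit vector $z$, the sum $\sum_iz_iV_i$ has law $\mu_0$. Thus $\sum_{|\alpha|=k}z^{2\alpha}\E F_\alpha^2=|z|^{2k}\|h_k\|_2^2$, and by homogeneity this holds for all $z$. Comparing coefficients gives $\E F_\alpha^2=\binom k\alpha\|h_k\|_2^2$.

Put $G_k=\big(\sum_{|\alpha|=k}\ell^\alpha F_\alpha^2/\binom k\alpha\big)^{1/2}$. On $E$, the Cauchy--Schwarz inequality and the multinomial theorem give
\[
|r^kh_k(Y)|\le\Big(r^2\sum_ic_i^2/\ell_i\Big)^{k/2}G_k\le G_k .
\]
It follows that
\[
\E[\one_EP_r(Y,D)]\le\sum_k\E G_k\le\sum_k\|h_k\|_2\Big(\sum_{|\alpha|=k}\ell^\alpha\Big)^{1/2}\le\Big(\mu_0(D)\sum_\alpha\ell^\alpha\Big)^{1/2}.
\]
The last sum equals $\prod_i(1-\ell_i)^{-1}$.
\end{proof}

\section{Reversibility, uniqueness and mixing of elliptical slice sampling}\label{sec:main}

We state the two main results, then develop the remaining tools and give the proofs.

\begin{thm}\label{thm:main}
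Let $\rho\colon\HH\to[0,\infty)$ be Borel with $0<Z<\infty$.
\begin{enumerate}
\item[(a)] We have $H(x,\HH)=1$ for $\mu$-almost every $x$. The kernel $H$ is reversible with respect to $\mu$ and induces a positive semi-definite operator on $L^2(\mu)$.
\item[(b)] For every probability measure $\nu\ll\mu$ we have $\tv{\nu H^n-\mu}\to0$. For $\mu$-almost every $x$ we have $H^n(x,\cdot)\to\mu$ weakly.
\item[(c)] The posterior $\mu$ is the only probability measure $\sigma$ on $\HH$ with $\sigma H=\sigma$.
\item[(d)] If $\rho$ is bounded and continuous, then $H^n(x,\cdot)\to\mu$ weakly for every $x\in\HH_+$.
\end{enumerate}
\end{thm}

For an initial distribution $\nu\ll\mu$, let $t_\rho(\nu,\eps)=\inf\{n\ge0\colon\tv{\nu H^n-\mu}\le\eps\}$. For fixed $\HH$ and $C$, the worst-case mixing times are
\begin{align*}
T_{\rm warm}(\kappa,M,\eps)&=\sup\{t_\rho(\nu,\eps)\colon\rho\le\kappa Z,\ \nu\le M\mu\},\\
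T_{\rm prior}(\kappa,\eps)&=\sup\{t_\rho(\mu_0,\eps)\colon0<\rho\le\kappa Z\}.
\end{align*}

\begin{thm}\label{thm:mix}
There is an absolute constant $c_*>0$ such that for all $\HH$ and $C$, all $\kappa,M\ge2$ and all $0<\eps\le1/8$,
\begin{gather}
c_*\,\kappa\log(1/\eps)\sqrt{\log(\kappa M/\eps)}\le T_{\rm warm}(\kappa,M,\eps)\le\Big\lceil16\,\kappa\log(1/\eps)\sqrt{\log(8\kappa M/\eps)}\,\Big\rceil,\label{eq:warm}\\
c_*\,\kappa^2\log^2(1/\eps)\le T_{\rm prior}(\kappa,\eps)\le\big\lceil75\,\kappa^2\log^2(1/\eps)\big\rceil.\label{eq:prior}
\end{gather}
The lower bounds hold even if only smooth positive likelihoods are admitted. The upper bound in \eqref{eq:warm} remains valid if the condition $\rho\le\kappa Z$ is weakened to $\mu(\rho>\kappa Z)\le\eps/(4M)$.
\end{thm}

Every likelihood satisfies the weakened condition for some $\kappa$. Two examples show the limits of further strengthening.

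\begin{example}[Convergence to the wrong distribution]\label{ex:wrong}
Let $\dim\HH=\infty$. The set $\mathcal L$ of all $x$ with $d^{-1}\sum_{i\le d}\xi_i(x)^2\to1$ has full $\mu_0$-measure. Choose a compact $F\subseteq\mathcal L$ with $\mu_0(F)\ge1/2$, and put $\rho=2-\one_F$. This likelihood is positive, bounded and lower semi-continuous. Since $\mu_0$ has full support, $\mu_0(F)<1$ and hence $\mu\ne\mu_0$.

Start ESS at $0$, and let $W_1,W_2,\dots$ be its Gaussian draws. Almost surely $d^{-1}\sum_{i\le d}\xi_i(W_k)\xi_i(W_l)\to\one_{\{k=l\}}$ for all $k,l$. So no finite sum $\sum_kc_kW_k$ with $\sum_kc_k^2<1$ lies in $\mathcal L$. By induction, every first proposal has this form and is accepted. Thus $H^n(0,\cdot)$ is the law of $(1-\prod_{k\le n}\cos^2\Theta_k)^{1/2}W$, with uniform angles $\Theta_k$ and $W\sim\mu_0$ all independent. This law is singular to $\mu$ and converges weakly to $\mu_0$.

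Continuity in Theorem~\ref{thm:main}(d) therefore cannot be replaced by lower semi-continuity. The same chain arises for $\rho\equiv1$, so (d) does not hold in total variation either.
\end{example}

\begin{example}[No spectral gap]\label{ex:gap}
For all $\HH$ and $C$ there is a smooth likelihood $0<\rho\le1$ for which $H$ has no spectral gap on $L^2(\mu)$. It is constructed in Appendix~\ref{app:lower}.
\end{example}

\subsection{Reversibility and positive semi-definiteness}

We pass from the circle to $\HH$ by the rotation argument of \citet{MAM} and \citet{HTR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $X,W\sim\mu_0$ be independent, $p=p_{X,W}$ and $S_t=\{\rho\circ p>t\}$. For bounded Borel $f,g$, the definition of $H$ gives
\[
Z\langle Hf,g\rangle_\mu=\int_0^\infty\E\big[\one_{S_t}(0)\,g(p(0))\,Q_{S_t}(f\circ p)(0)\big]\dd t .
\]
The pair $(p(\theta),p(\theta+\pi/2))$ has law $\mu_0\otimes\mu_0$, so $p(\theta+\cdot)$ has the law of $p$. Hence the expectation is unchanged if the angle $0$ is replaced by $\theta$ in all three places. Averaging over $\theta$ yields
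\[
Z\langle Hf,g\rangle_\mu=\frac1{2\pi}\int_0^\infty\E\big[q_{S_t}(f\circ p,g\circ p)\big]\dd t .
\]
By Lemma~\ref{lem:shrink} this form is symmetric and positive semi-definite. For $f=g=1$ it equals $(2\pi)^{-1}\int_0^\infty\E\lambda(S_t)\dd t=Z$. Thus $H1=1$ $\mu$-almost everywhere, and $\mu H=\mu$ by symmetry. So $H$ is a contraction on $L^2(\mu)$, and positive semi-definiteness extends by density.
\end{proof}

\subsection{Convergence in total variation}

If $\nu$ and $\nu H$ are probability measures, then $\tv{\nu H-\mu}\le\tv{\nu-\mu}$. A variant of Doeblin's argument makes this contraction strict. Write $P_*=P_{1/\sqrt2}$.

\begin{lem}\label{lem:contr}
Let $\eps\in(0,1)$ and $\kappa\ge1$. Let $\nu$ be a probability measure with $\nu H(\HH)=1$ and $\tv{\nu-\mu}\ge\eps$. Then $\tv{\nu H-\mu}\le(1-\omega)\tv{\nu-\mu}$ in each of the following cases.
\begin{enumerate}
\item[(i)] We have $\nu\le M\mu$ and $\mu(\rho>\kappa Z)\le\frac{\eps}{4M}$, and $\omega=\frac12\eta\big(\frac{\eps}{4M\kappa},\frac1{3\kappa}\big)$.
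\item[(ii)] We have $\rho\le\kappa Z$ and $\omega=\frac1{\sqrt8}\eta\big(a,\frac1{2\kappa}\big)$, where $a\in(0,\frac{\eps}{2\kappa}]$ is such that $\mu_0(D)\le a$ implies $\nu P_*(D)\le\eps/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Delta=\tv{\nu-\mu}$. The Jordan decomposition gives $\nu-\mu=\Delta(\alpha-\beta)$ with probability measures $\alpha\le\nu/\eps$ and $\beta\le\mu/\eps$. For every Borel set $A$,
\[
\nu H(A)-\mu(A)=\Delta\big(1-\alpha H(A^c)-\beta H(A)\big).
\]
Let $G=\{0<\rho\le\kappa Z\}$, and choose $A'\in\{A,A^c\}$ with $\mu(A'\cap G)\ge\mu(G)/2$. It suffices to show that $\alpha H(A')\ge\omega$ and $\beta H(A')\ge\omega$.

Put $g=\one_{A'\cap G}\,\rho/(\kappa Z)$. Then $0\le g\le1$ and $\int g\dd\mu_0\ge\mu(G)/(2\kappa)$. The first proposal from $x$ has law
\[
\int_{-1}^1P_r(x,\cdot)\,\frac{{\rm d}r}{\pi\sqrt{1-r^2}}\ge K(x,\cdot).
\]
If it equals $y$, it is accepted with probability $\min\{1,\rho(y)/\rho(x)\}$. Hence $H(x,A')\ge Kg(x)$ for all $x\in G$.

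In case (i) we have $\mu(G)\ge3/4$. By Lemma~\ref{lem:hit}, $Kg\ge2\omega$ outside a set $D$ with $\mu_0(D)\le\eps/(4M\kappa)$. Then $\mu(G^c\cup D)\le\mu(G^c)+\kappa\mu_0(D)\le\eps/(2M)$. Since $\alpha,\beta\le M\mu/\eps$, both give mass at least $1/2$ to $G\setminus D$, and the claim follows.

In case (ii) both $\alpha$ and $\beta$ are concentrated on $G=\HH_+$. By Lemma~\ref{lem:hit}, $Kg\ge\sqrt8\,\omega$ outside a set $D$ with $\mu_0(D)\le a$. A change of variables shows that $P_*K\le\sqrt2K$. Therefore
\[
Kg\ge2^{-1/2}P_*Kg\ge2\omega\,P_*(\cdot,D^c).
\]
The claim follows because $\alpha P_*(D)\le1/2$ by assumption and $\beta P_*(D)\le\kappa a/\eps\le1/2$.
\end{proof}

Consider an ESS chain $(X_k)$ whose transitions all terminate almost surely. Let $U_k,W_k$ be the draws in step $k$, and let $\Theta_k$ be the accepted angle. Put $\zeta_{n,i}=\prod_{j=0}^{i-1}\cos\Theta_{n-j}$ for $0\le i\le n$. Iterating $X_k=\cos(\Theta_k)X_{k-1}+\sin(\Theta_k)W_k$ gives
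\begin{equation}\label{eq:comb}
X_n=\sum_{i=0}^{n-1}\zeta_{n,i}\sin(\Theta_{n-i})W_{n-i}+\zeta_{n,n}X_0 .
\end{equation}
The squares of the $n+1$ coefficients sum to one.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:mix}]
If $\nu\le M\mu$, then $\nu H^k\le M\mu$ for all $k$. So Lemma~\ref{lem:contr}(i) applies at every step until the distance drops below $\eps$. Thus $t_\rho(\nu,\eps)\le\lceil\omega^{-1}\log(1/\eps)\rceil$, where
\[
\omega^{-1}=6\kappa\sqrt{\pi\log(12e^{3/2}\kappa^2M/\eps)}\le6\kappa\sqrt{2\pi\log(8\kappa M/\eps)}.
\]
As $6\sqrt{2\pi}<16$, this proves the upper bound in \eqref{eq:warm} under the weakened condition.

Now let $0<\rho\le\kappa Z$ and $X_0\sim\mu_0$. Since $\mu_0\ll\mu$, all transitions terminate. Put $u=\kappa\log(1/\eps)\ge4$ and $n=\lceil75u^2\rceil$. By \eqref{eq:comb} and Lemma~\ref{lem:max} with $r^2=\ell_i=1/2$,
\[
\mu_0H^kP_*(D)\le\big(2^n\mu_0(D)\big)^{1/2},\qquad 0\le k<n .
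\]
So during the first $n$ steps Lemma~\ref{lem:contr}(ii) applies with $a=\eps^2/(2^{n+2}\kappa)$, until the distance drops below $\eps$. Here $\omega^{-2}=32\pi\kappa^2L$ with
\[
L=\tfrac32+(n+3)\log2+2\log(\kappa/\eps)\le0.7n+4+2u\le0.7n+u^2\le0.72n .
\]
Therefore $\omega^{-2}\log^2(1/\eps)=32\pi u^2L\le75u^2n\le n^2$, and $(1-\omega)^n\le\eps$. This proves the upper bound in \eqref{eq:prior}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\nu\le M\mu$, apply the upper bound in \eqref{eq:warm} with $\kappa$ large enough. Every $\nu\ll\mu$ is a total variation limit of such measures, so the first claim follows.

By reversibility, $H^nf$ is the $\mu$-density of $(f\mu)H^n$. Hence $H^nf\to\int f\dd\mu$ in $L^1(\mu)$ for bounded $f$. By the theorem of \citet{Rota}, the even powers of a self-adjoint Markov operator, applied to a bounded function, converge almost everywhere. Using this for $f$ and $Hf$ gives $H^nf\to\int f\dd\mu$ almost everywhere. Now let $f$ run through a countable convergence determining family of bounded continuous functions.
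\end{proof}

\subsection{Singular initial distributions}

To treat initial distributions that need not be absolutely continuous, we show that the coefficients of the distant past in \eqref{eq:comb} are small.

\begin{defi}
An initial distribution $\nu$ is \emph{forgotten} if, for $X_0\sim\nu$, all transitions terminate almost surely and the variables $\Sigma_{n,m}=\sum_{m<i\le n}i^2\zeta_{n,i}^2$ satisfy
\[
\lim_{m\to\infty}\sup_n\PP(\Sigma_{n,m}>t)=0\qquad\text{for all }t>0 .
\]
\end{defi}

\begin{lem}\label{lem:forget}
If $\nu$ is forgotten, then $(\nu H^n)_n$ is weakly relatively compact. Moreover, for $0<|r|<1$ and $\eps>0$ there is an $a>0$ such that every weak limit point $\sigma$ satisfies $\sigma P_r(D)\le\eps$ whenever $\mu_0(D)\le a$.
\end{lem}
\begin{proof}
Let $Y_n$ be the right-hand side of \eqref{eq:comb} with $X_0$ replaced by an independent $W_0\sim\mu_0$. Then $Y_n=\sum_{i=0}^nc_iW_{n-i}$ for a random unit vector $c$ with $|c_i|\le|\zeta_{n,i}|$. Since $n^2\zeta_{n,n}^2=\Sigma_{n,n-1}$, we have $X_n-Y_n\to0$ in probability. So we may work with $Y_n$.

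On the event $\{\Sigma_{n,m}\le1\}$ we have $\sum_i(1+i^2)c_i^2\le m^2+2$. For every orthogonal projection $\Pi$, the Cauchy--Schwarz inequality then gives
\[
\E\big[\one_{\{\Sigma_{n,m}\le1\}}\|\Pi Y_n\|^2\big]\le(m^2+2)\,\E\|\Pi W_0\|^2\sum_{i\ge0}\frac1{1+i^2}.
\]
Apply this to the identity and to the projection onto $\{e_1,\dots,e_d\}^\perp$, with $d$ large. It shows that $(Y_n)$ is bounded in probability and, uniformly in $n$, close in probability to a finite-dimensional subspace. Hence it is tight.

Next choose $m\ge1$ with $\PP(\Sigma_{n,m}>1-|r|)\le\eps/2$ for all $n$. Put $\ell_i=|r|$ for $i\le m$ and $\ell_i=i^{-2}$ for $i>m$. Then $r^2\sum_ic_i^2/\ell_i\le|r|+\Sigma_{n,m}$. Since $\prod_{i\ge2}(1-i^{-2})=1/2$, Lemma~\ref{lem:max} yields
\[
\E P_r(Y_n,D)\le\eps/2+\big(2(1-|r|)^{-m-1}\mu_0(D)\big)^{1/2}.
\]
For open $D$ the function $P_r(\cdot,D)$ is lower semi-continuous, so $\sigma P_r(D)$ obeys the same bound. By outer regularity of $\mu_0$ it does so for all Borel sets.
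\end{proof}

The next lemma is proved in Appendix~\ref{app:reset}.

\begin{lem}\label{lem:reset}
Let $\rho$ be bounded and continuous, and let $x\in\HH_+$. Then the Dirac measure at $x$ is forgotten, and every weak limit point of $(H^n(x,\cdot))_n$ is concentrated on $\HH_+$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\sigma H=\sigma$. Then $\sigma(\HH_+)=1$, and all transitions of the chain started in $\sigma$ terminate. The process $(\Theta_k)$ is stationary, so we may extend it to $k\in\mathbb Z$.

The variables $\min\{1,-\log|\cos\Theta_{-j}|\}$, $j\ge0$, are almost surely positive. By Birkhoff's theorem their averages converge to their conditional expectation given the invariant $\sigma$-algebra, which is almost surely positive too. So $\zeta_i=\prod_{j=0}^{i-1}\cos\Theta_{-j}$ decays exponentially, and $\sum_ii^2\zeta_i^2<\infty$ almost surely. As $\Sigma_{n,m}$ has the law of $\sum_{m<i\le n}i^2\zeta_i^2$, the measure $\sigma$ is forgotten. Lemma~\ref{lem:forget} gives $\sigma P_r\ll\mu_0$ for $0<|r|<1$.

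Let $\mu_0(D)=0$ and $(X,W)\sim\sigma\otimes\mu_0$. Then
\[
\E\lambda\big(p_{X,W}^{-1}(D)\big)=\int_\T\sigma P_{\cos\theta}(D)\dd\theta=0 .
\]
By Lemma~\ref{lem:poisson}, almost surely no proposal lies in $D$. Hence $\sigma(D)=\sigma H(D)=0$. Together with $\sigma(\HH_+)=1$ this shows $\sigma\ll\mu$, and part (b) gives $\sigma=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let $y_j\to y\in\HH_+$, and run Algorithm~\ref{alg:ess} from all these points with the same draws. Almost surely the run from $y$ terminates, and none of its proposals has likelihood exactly $U\rho(y)$. So for large $j$ the run from $y_j$ accepts the same angle. Thus, for bounded continuous $f$, the function $Hf$ is continuous at every point of $\HH_+$.

Let $\sigma_0$ be the weak limit of a subsequence $H^{n_j}(x,\cdot)$. By Lemmas~\ref{lem:forget} and~\ref{lem:reset} and a diagonal argument, we may assume that for every $l\ge0$ the measures $H^{n_j-l}(x,\cdot)$ converge weakly to some $\sigma_l$ concentrated on $\HH_+$. The continuity just shown gives $\sigma_{l+1}H=\sigma_l$.

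Suppose that $\tv{\sigma_0-\mu}\ge\eps$ for some $\eps\in(0,1)$. Then the same holds for all $\sigma_l$. By Lemma~\ref{lem:forget}, they all satisfy case (ii) of Lemma~\ref{lem:contr} with one value of $a$. Hence $\eps\le(1-\omega)^l$ for all $l$, a contradiction. So $\mu$ is the only limit point of the relatively compact sequence $(H^n(x,\cdot))_n$.
\end{proof}

\section{Summary and outlook}

Reversibility, positive semi-definiteness, ergodicity and uniqueness of the stationary distribution of ESS need no regularity of the likelihood. Regularity does matter for exceptional initial states, as Example~\ref{ex:wrong} shows. Theorem~\ref{thm:mix} gives the optimal dimension-free guarantees in terms of $\kappa$.

\citet{HTR} raise the question of a dimension-independent spectral gap. Example~\ref{ex:gap} shows that smoothness, positivity and boundedness together do not imply one. Our mixing times count transitions rather than likelihood evaluations. They are also worst-case quantities, so a particular likelihood with large $\kappa$ may mix much faster. We have not determined the best absolute constants.

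\appendix
\section{Technical proofs}

\subsection{Proof of Lemma~\ref{lem:reset}}\label{app:reset}

All transitions terminate by Lemma~\ref{lem:poisson}. Choose $y\in\HH$ and $\delta,u\in(0,1)$ such that $\rho>u\sup\rho$ on the open ball $B$ of radius $2\delta$ around $y$. Put $b=\max\{\|x\|,\|y\|+2\}$.

For $L\ge b$, let $J_k(L)$ be the event that $U_k\le u$, that $\|W_k-y\|<\delta$, and that the first angle of step $k$ is within $\delta/(2L)$ of $\pi/2$. These events are independent for different $k$. Their probability is $\chi/L$, where $\chi>0$ because $\mu_0$ has full support. If $\|X_{k-1}\|\le L$ and $J_k(L)$ occurs, the first proposal is within $\delta$ of $W_k$ and is therefore accepted. In that case
\begin{equation}\label{eq:reset}
X_k\in B,\qquad\|X_k\|\le b,\qquad|\cos\Theta_k|\le1/L .
\end{equation}

Fix $n\ge2$, and let $j_1$ be the largest $j$ with $2^{j+1}\le n$. For $0\le j\le j_1$ put
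\[
N_j=\{k\colon2^j\le n-k<2^{j+1}\},\qquad L_j=b+2^{2j/3}.
\]
Let $E_j$ be the event that $J_k(L_j)$ occurs for some $k\in N_j$ and that
\[
\sum_{k\ge1,\ 0\le n-k<2^{j+2}}\|W_k\|^2\le2^{4j/3}.
\]
By Markov's inequality,
\[
\PP(E_j^c)\le4\,{\rm tr}(C)\,2^{-j/3}+\exp(-\chi2^j/L_j).
\]
This bound is summable in $j$ and does not depend on $n$. So the probability of $E=\bigcap_{j_0\le j\le j_1}E_j$ tends to one as $j_0\to\infty$, uniformly in $n$.

We claim that on $E$ every block $N_j$ with $j_0\le j\le j_1$ contains a time $k$ satisfying \eqref{eq:reset} with $L=L_j$. We argue by downward induction on $j$. There is a time $k'$ with $2^{j+1}\le n-k'<2^{j+2}$ and $\|X_{k'}\|\le b$: take $k'=0$ if $j=j_1$, and use the induction hypothesis otherwise. Since $\|X_k\|^2\le\|X_{k-1}\|^2+\|W_k\|^2$, we get $\|X_k\|\le L_j$ for $k'\le k\le n$. The time $k\in N_j$ at which $J_k(L_j)$ occurs therefore satisfies \eqref{eq:reset}.

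Consequently, on $E$,
\[
|\zeta_{n,i}|\le\prod_{j\ge j_0,\ 2^{j+1}\le i}2^{-2j/3},\qquad0\le i\le n .
\]
The right-hand side does not depend on $n$ and decays faster than every power of $i$. Hence the Dirac measure at $x$ is forgotten.

Finally, $\rho(X_k)>U_k\rho(X_{k-1})$ for all $k$. For $n\ge2^{j_0+1}$, the visit to $B$ during $N_{j_0}$ thus gives, on $E$,
\[
\rho(X_n)\ge u\,(\sup\rho)\prod_{0\le n-k<2^{j_0+1}}U_k .
\]
The right-hand side is positive, and its law does not depend on $n$. So $\lim_{t\downarrow0}\limsup_n\PP(\rho(X_n)<t)=0$. Since $\{\rho<t\}$ is open, no weak limit point charges $\{\rho=0\}$. \qed

\subsection{The lower bounds in Theorem~\ref{thm:mix} and Example~\ref{ex:gap}}\label{app:lower}

If $\rho$ depends only on $\xi_1$, then $\xi_1(X_n)$ is an ESS chain on $\R$. Projection does not increase total variation distances, and test functions on $\R$ lift to $\HH$. So it suffices to treat $\HH=\R$ and $\mu_0=\mathcal N(0,1)$.

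\begin{lem}\label{lem:1d}
For $\delta>0$, $x\ne0$ and $w\in\R$, the probability that $|p_{x,w}(\Gamma_k)|\le\delta$ for some $k$ is at most $4\pi\delta/|x|$ under $\PP_0$.
\end{lem}
\begin{proof}
We may assume $|x|\ge2\delta$. Put $z=\sqrt{x^2+w^2}$ and $S=\{|p_{x,w}|\le\delta\}$. Then $\lambda(S)=4\arcsin(\delta/z)\le4\pi\delta/(3z)$. Since $p_{x,w}$ is $z$-Lipschitz, every $s\in S$ satisfies $|s|\ge|x|/(2z)$. So $m(S)\le8\pi\delta/(3|x|)$, and Lemma~\ref{lem:poisson} applies.
\end{proof}

For $A=\{|x|\ge R\}$ and $0<\delta<R$, this lemma and $\mu H=\mu$ give
\begin{equation}\label{eq:flow}
\int_AH(x,A^c)\,\mu({\rm d}x)\le\frac{4\pi\delta}R\,\mu(A)+\mu(\delta<|x|<R).
\end{equation}
The left-hand side equals $\langle f-Hf,f\rangle_\mu$ for $f=\one_A-\mu(A)$.

\begin{proof}[Construction for Example~\ref{ex:gap}]
Let $R_j=(j+1)!$ and $F_j=\{R_j\le|x|\le R_j+1\}$ for $j\ge1$. Choose a smooth $0<\rho\le1$ that equals one on every $F_j$ and satisfies
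\[
\int_{\{R_{j-1}+1<|x|<R_j\}}\rho\dd\mu_0\le\mu_0(F_j)/j,\qquad j\ge2 .
\]
For $R=R_j$ and $\delta=R_{j-1}+1$, the right-hand side of \eqref{eq:flow} is $O(1/j)\,\mu(A)$. Moreover $\mu(A)\to0$. So $\langle f-Hf,f\rangle_\mu/\langle f,f\rangle_\mu\to0$, and there is no spectral gap.
\end{proof}

From now on let $B=[-\delta,\delta]$ with $\mu_0(B)=1/\kappa$. Since $\kappa\ge2$, we have $\delta<0.7$. The normal density exceeds $1/4$ on $B$, so $\delta\le2/\kappa$.

\begin{proof}[Proof of the lower bound in \eqref{eq:warm}]
Put $v_0=\sqrt\eps/(M-1)<0.36$, and choose $A=\{|x|\ge R\}$ with $\mu_0(A)=v_0/\kappa$. Then $R>1$. Since $\mu_0(A)\le(\kappa M/\eps)^{-1/2}$, the standard Gaussian tail estimate shows that $R$ is at least an absolute constant times $\sqrt{\log(\kappa M/\eps)}$.

Take a smooth $0<\rho\le1$ that equals one on $A\cup B$. Make its integral over the remaining set so small that $\kappa Z\le\sqrt2$ and $\mu(\delta<|x|<R)\le\mu(A)/(\kappa R)$. As $\kappa Z\ge1$, we have $\rho\le\kappa Z$. Moreover,
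\[
v:=\mu(A)\in[v_0/\sqrt2,\,v_0],\qquad1-v\ge\mu(B)\ge1/\sqrt2 .
\]
Let $f=\one_A-v$ and $\nu=(1+(M-1)f)\mu$. This is a probability measure with $\nu\le M\mu$. By \eqref{eq:flow},
\[
\frac{\langle f-Hf,f\rangle_\mu}{\langle f,f\rangle_\mu}\le\frac{\sqrt2\,(8\pi+1)}{\kappa R}\le\frac{37}{\kappa R}=:h,
\qquad\text{while}\qquad(M-1)\langle f,f\rangle_\mu\ge\frac{\sqrt\eps}2\ge\eps^{5/6}.
\]
Suppose that $h\le1/2$. Since $H$ is positive semi-definite, Jensen's inequality for the spectral measure of $f$ gives
\[
\nu H^n(A)-\mu(A)=(M-1)\langle H^nf,f\rangle_\mu\ge\eps^{5/6}(1-h)^n\ge\eps^{5/6}e^{-2hn}.
\]
Thus $t_\rho(\nu,\eps)\ge\log(1/\eps)/(12h)$, as required.

If $h>1/2$, then $\kappa$, $M$ and $1/\eps$ are bounded by absolute constants. In that case it suffices that $t_\rho(\nu,\eps)\ge1$, which follows from $\nu(A)-\mu(A)\ge\eps^{5/6}>\eps$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:prior}]
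We use likelihoods that are tiny outside $B$ but push the chain away from $B$. For $j\ge2$ choose a smooth $0<\rho_j\le1$ with
\[
\rho_j=1\text{ on }B,\qquad\rho_j(x)=e^{j(|x|-j-1)}\text{ for }\delta+1/j\le|x|\le j .
\]
Denote the associated objects by $Z_j,\mu_j,H_j$. Then $\rho_j\le\kappa Z_j$ and $\mu_j(B)\to1$.

Define a \emph{limit chain}, started in $\mu_0$ and stopped in $B$. From $x\notin B$ it accepts the first proposal in $B\cup\{y\colon|y|>|x|\}$. For $w\ne0$ put $s_0=\arctan(w/x)$, so that $|p_{x,w}(s)|=\sqrt{x^2+w^2}\,|\cos(s-s_0)|$. The set $\{|p_{x,w}|>|x|\}$ consists of the arc $\{|s-s_0|<|s_0|\}$ and its antipode. The first arc has $0$ as an endpoint, so each transition terminates by Lemma~\ref{lem:poisson}.

Let $\psi_n$ be the probability that the limit chain avoids $B$ at times $0,\dots,n$. For $x\notin B$, the ratio $\rho_j(y)/\rho_j(x)$ tends to infinity if $y\in B$ or $|y|>|x|$. It tends to zero if $\delta<|y|<|x|$. Run all chains with the same draws. The first $n$ steps of the limit chain involve finitely many proposals, and ties have probability zero. So, almost surely on the event of avoidance, the ESS chain for $\rho_j$ agrees with the limit chain up to time $n$ once $j$ is large. By Fatou's lemma,
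\begin{equation}\label{eq:psi}
\liminf_{j\to\infty}\tv{\mu_0H_j^n-\mu_j}\ge\psi_n .
\end{equation}

We now bound $\psi_n$ from below. Given $x$ and $w$, the limit chain moves to $B$ with probability at most $8\pi/(\kappa|x|)$, by Lemma~\ref{lem:1d}. Rejected angles never lie in the two arcs. So up to acceptance every $I_k$ either contains a given arc or misses it, and an angle accepted in an arc is uniform on that arc. This leads to the auxiliary chain
\[
Y_0=|X_0|,\qquad Y_k=\sqrt{Y_{k-1}^2+W_k^2}\;\cos\big(V_k\arctan(|W_k|/Y_{k-1})\big),
\]
where the $V_k$ are independent and uniform on $(0,1)$. On $B^c$, the transition kernel of the modulus of the limit chain dominates $1-8\pi/(\kappa y)$ times that of $(Y_k)$ at state $y$. The chain $(Y_k)$ is non-decreasing. With $y_0=\max\{1,16\pi/\kappa\}$ we obtain
\[
\psi_n\ge\E\Big[\one_{\{Y_0\ge y_0\}}\prod_{k<n}\Big(1-\frac{8\pi}{\kappa Y_k}\Big)\Big]\ge\E\Big[\one_{\{Y_0\ge y_0\}}\exp\Big(-\frac{16\pi}\kappa\sum_{k<n}\frac1{Y_k}\Big)\Big].
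\]

For $0\le s\le\pi/2$ we have $\sin^2(s/2)\le\frac12\sin^2s$. Hence $V_k\le1/2$ implies $Y_k^2\ge Y_{k-1}^2+W_k^2/2$. Let $p_0=\frac12\PP(W_1^2\ge2)$. On $\{Y_0\ge y_0\}$ it follows that $Y_k^2\ge1+N_k$, where $N_k$ is binomial with parameters $k,p_0$ and independent of $Y_0$. Since $\E(1+N_k)^{-1}\le1/(p_0(k+1))$, two applications of Jensen's inequality give
\[
\psi_n\ge\mu_0(|x|\ge y_0)\exp\Big(-\frac{32\pi}{\kappa}\sqrt{n/p_0}\Big).
\]

If $\mu_0(|x|\ge y_0)\ge\eps^{2/3}$, then $\psi_n>\eps$ for all $n<p_0(96\pi)^{-2}\kappa^2\log^2(1/\eps)$. The claim then follows from \eqref{eq:psi}. This case covers all $\kappa\ge16\pi$, because $\mu_0(|x|\ge1)>1/4\ge\eps^{2/3}$.

Otherwise $\kappa<16\pi$ and $\eps^{2/3}>\mu_0(|x|\ge8\pi)$, so $\kappa\log(1/\eps)$ is bounded by an absolute constant. It then suffices that $T_{\rm prior}(\kappa,\eps)\ge1$, which follows from \eqref{eq:psi} and $\psi_0=1-1/\kappa>\eps$.
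\end{proof}

\begin{thebibliography}{99}

\bibitem[Cordero-Erausquin et~al.(2025)]{CFL}
Cordero-Erausquin, D., Fradelizi, M. and Langharst, D. (2025). On a Santal\'o point for Nakamura--Tsuji's Laplace transform inequality. \emph{Forum Math. Sigma}.

\bibitem[Hairer et~al.(2014)]{HSV}
Hairer, M., Stuart, A.M. and Vollmer, S.J. (2014). Spectral gaps for a Metropolis--Hastings algorithm in infinite dimensions. \emph{Ann. Appl. Probab.} \textbf{24} 2455--2490.

\bibitem[Hasenpflug et~al.(2025)]{HTR}
Hasenpflug, M., Telezhnikov, V. and Rudolf, D. (2025). Reversibility of elliptical slice sampling revisited. \emph{Bernoulli} \textbf{31}. arXiv:2301.02426.

\bibitem[Kim and Rao(2026)]{KR}
Kim, M. and Rao, V. (2026). Spectral gap inheritance for Metropolis--Hastings with reversible proposals. arXiv:2611.02381.

\bibitem[Liu et~al.(2026)]{LTD}
Liu, S., Titsias, M. and Dellaportas, P. (2026). Transformed samplers with variance reduction. arXiv:2610.10870.

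\bibitem[Marco and Tokdar(2026)]{MT}
Marco, N. and Tokdar, S.T. (2026). Adaptive generalized elliptical slice sampling. arXiv:2605.21659.

\bibitem[Murray et~al.(2010)]{MAM}
Murray, I., Adams, R.P. and MacKay, D.J.C. (2010). Elliptical slice sampling. In \emph{Proceedings of AISTATS 2010} 541--548.

\bibitem[Nakamura and Tsuji(2024)]{NT}
Nakamura, S. and Tsuji, H. (2024). The functional volume product under heat flow. arXiv:2401.00427.

\bibitem[Natarovskii et~al.(2021)]{NRS}
Natarovskii, V., Rudolf, D. and Sprungk, B. (2021). Geometric convergence of elliptical slice sampling. In \emph{Proceedings of ICML 2021}. arXiv:2105.03308.

\bibitem[Neal(2003)]{Neal}
Neal, R.M. (2003). Slice sampling. \emph{Ann. Statist.} \textbf{31} 705--767.

\bibitem[Resnick(1987)]{Res}
Resnick, S.I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, New York.

\bibitem[Rota(1962)]{Rota}
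Rota, G.-C. (1962). An ``Alternierende Verfahren'' for general positive operators. \emph{Bull. Amer. Math. Soc.} \textbf{68} 95--102.

\bibitem[Schechtman(1989)]{Sch}
Schechtman, G. (1989). A remark concerning the dependence on $\eps$ in Dvoretzky's theorem. In \emph{Geometric Aspects of Functional Analysis}. Lecture Notes in Math. \textbf{1376} 274--277. Springer, Berlin.

\end{thebibliography}
\end{document}
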